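\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\operatorname{\mathbf{E}}}
\renewcommand{\Pr}{\operatorname{\mathbf{Pr}}}
\newcommand{\Inf}{\mathrm{Inf}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\bits}{\{-1,1\}}

\title{Optimal hardness of MAX-3-EQUAL via a quadratic identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
De and Mossel (2012) showed that, under the Unique Games Conjecture, the best approximation ratio for MAX-3-EQUAL is an explicit constant $\alpha\approx0.796$. Their hardness proof relies on the Isaksson--Mossel stability theorem for three correlated functions. The matching algorithm has been analyzed by multivariate optimization.

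We give a short proof of both halves. Equality of three bits is a quadratic predicate, so the dictatorship test involves only two correlated points at a time. We prove the required two-point bound in full, following De, Mossel and Neeman, from Taylor's formula. The only analytic theorem we import is Bonami's hypercontractive inequality. The algorithm is analyzed by a sum-to-product formula and two cases. The hardness bound of De and Mossel for MAX-$k$-AND follows with a few more lines.
\end{abstract}

\section{Introduction}

An instance of a Boolean constraint satisfaction problem (CSP) is a list of constraints, each applying a predicate to a tuple of literals. Its \emph{value} is the largest fraction of the list that one assignment satisfies. A randomized algorithm is an \emph{$\alpha$-approximation} if the expected fraction it satisfies is always at least $\alpha$ times the value. In MAX-3-EQUAL each constraint asks that three literals agree. In MAX-$k$-AND it asks that $k$ literals all be true.

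Assuming Khot's Unique Games Conjecture (UGC)~\cite{Khot}, Raghavendra~\cite{Rag} proved that a semidefinite program (SDP) determines the approximability of every CSP. Finding the threshold for a given predicate is a separate problem. For MAX-CUT, the hyperplane rounding of Goemans and Williamson~\cite{GW} is optimal, by the reduction of Khot, Kindler, Mossel and O'Donnell~\cite{KKMO} and the Majority is Stablest theorem~\cite{MOO}. For MAX-3-EQUAL, Zwick~\cite{Zwick} estimated the ratio of hyperplane rounding numerically, and De and Mossel~\cite{DM} proved that this ratio is the threshold. (A proof of the UGC has recently been announced~\cite{OAI}. We do not use it.)

The hardness proof in~\cite{DM} bounds a product of three correlated functions. It uses a smoothing lemma of Mossel~\cite{Mos} and a theorem of Isaksson and Mossel~\cite{IM}, which combines the invariance principle with a Gaussian inequality for several sets. Neeman~\cite{Nee} later gave a semigroup proof of such an inequality, again in Gaussian space. The algorithm is analyzed in~\cite{DM} by examining boundary and critical points of a function of several variables, and then comparing the candidates by computer. As noted there, this analysis can be replaced by the similar but shorter one that Goemans and Williamson gave for MAX-DICUT~\cite[Lemma~7.3.2]{GW}.

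\subsection{Our contributions}

We reprove the main theorem of~\cite{DM} without any of these ingredients.

\begin{theorem}\label{thm:main}
Let
\[
\alpha=\inf_{\delta\in(0,1]}\frac{1-\frac{3\arccos(1-\delta)}{2\pi}}{1-\frac{3\delta}{4}}\approx0.796 .
\]
MAX-3-EQUAL has a randomized polynomial time $\alpha$-approximation. Under the UGC, approximating it within $\alpha+\epsilon$ is NP-hard for every $\epsilon>0$.
\end{theorem}

The same method gives the second result of~\cite{DM}, which is now known to be asymptotically tight~\cite{Bak,Mak}.

\begin{theorem}\label{thm:and}
Under the UGC, for every $k\ge3$ and $\epsilon>0$, it is NP-hard to approximate MAX-$k$-AND within $\lceil (k+1)/2\rceil/2^{k-1}+\epsilon$.
\end{theorem}

\noindent\textbf{Overview of the proof.} For $a,b,c\in\bits$,
\begin{equation}\label{eq:quad}
\mathbf 1[a=b=c]=\frac{1+ab+bc+ca}{4}.
\end{equation}
Three things make the proof short.
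\begin{itemize}
\item By~\eqref{eq:quad}, the acceptance probability of the three-query test is an affine function of ordinary noise stability. No inequality for three functions is needed.
\item We never define ``low-influence'' functions. The test is analyzed with an explicit error term $\Delta$, a sum of third moments, and one inequality bounds the average of $\Delta$ by a power of the value of the Unique Games instance. This replaces the invariance principle, the smoothing lemma, and decoding by lists and thresholds.
\item In the rounding analysis we average the two largest angles of a spherical triangle. If the average is at most $\pi/2$, the definition of $\alpha$ applies directly. Otherwise a crude estimate gives the ratio $4/5$, which is at least $\alpha$.
\end{itemize}

\noindent\textbf{Earlier ideas that we use.} Identity~\eqref{eq:quad} is classical. It underlies the MAX-DICUT algorithm of~\cite{GW}, Kalai's treatment of the Condorcet paradox~\cite{Kal}, and the study of MAX NAE-SAT in~\cite{BHPZ}. The function $J$ below and its second-order inequality are due to Mossel and Neeman~\cite{MN}. Applying it one coordinate at a time, and controlling third moments by hypercontractivity, is the proof of Majority is Stablest by De, Mossel and Neeman~\cite{DMN}; Lemma~\ref{lem:stab} is a version of their tensorization theorem. The verifier follows~\cite{KKMO}, and folding and randomized decoding go back at least to H{\aa}stad~\cite{Has}. Our contribution is the observation that the two-point bound suffices for Theorem~\ref{thm:main}, the streamlined route from that bound to hardness, and the two-case proof of the rounding inequality.

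\subsection{Organization}
Section~\ref{sec:prelim} fixes notation and proves the stability bound. Sections~\ref{sec:eq} and~\ref{sec:and} analyze the two dictatorship tests, and Section~\ref{sec:ug} turns them into hardness results. Section~\ref{sec:alg} treats the algorithm and can be read on its own. Section~\ref{sec:and} is not needed for Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Fourier analysis and derivatives}
The cube $\bits^n$ carries the uniform measure. Write $f:\bits^n\to\R$ as $\sum_S\hat f(S)\prod_{i\in S}x_i$. Let $D_if(x)$ be half the difference between the values of $f$ with $x_i$ set to $1$ and to $-1$. Put
\[
\Inf_i(f)=\E(D_if)^2=\sum_{S\ni i}\hat f(S)^2,
\qquad
\Delta(f)=\sum_{i=1}^n\E|D_if|^3 .
\]
Let $f_i(x)=\E[f\mid x_1,\dots,x_i]$ and $d_i(x)=\E[D_if\mid x_1,\dots,x_{i-1}]$. Then $f_0=\E f$, $f_n=f$, and
\begin{equation}\label{eq:mart}
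f_i(x)=f_{i-1}(x)+x_i\,d_i(x),\qquad \sum_i\E|d_i|^3\le\Delta(f),
\end{equation}
where the inequality is Jensen's.

\subsection{Noise operators}
For $\rho\in(0,1)$, a \emph{$\rho$-correlated copy} $y$ of $x$ is obtained by flipping each bit independently with probability $(1-\rho)/2$. The operator $T_\rho f(x)=\E_yf(y)$ multiplies $\hat f(S)$ by $\rho^{|S|}$. In particular $T_\rho T_{\rho'}=T_{\rho\rho'}$ and $D_iT_\rho=\rho\,T_\rho D_i$. If $x$ is uniform, then so is $y$, and $\E f(x)f(y)=\sum_S\rho^{|S|}\hat f(S)^2$.

\begin{theorem}[Bonami~\cite{Bon}; see {\cite[Chapter~9]{OD}}]\label{thm:bonami}
If $\gamma\in(0,1)$ and $p=1+\gamma^{-2}$, then $\E|T_\gamma f|^p\le(\E f^2)^{p/2}$ for every $f:\bits^n\to\R$.
\end{theorem}

\subsection{A stability bound}

\begin{fact}[Sheppard's formula]\label{fact:shep}
Two standard, jointly normal variables with correlation $\cos\theta$, where $0\le\theta\le\pi$, have opposite signs with probability $\theta/\pi$.
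\end{fact}

Indeed, they are the projections of a rotation-invariant vector in the plane on two directions at angle $\theta$.

\begin{lemma}\label{lem:stab}
For $\rho\in(0,1)$ and $\eta\in(0,\frac12)$ there is a constant $C$, independent of $n$, with the following property. If $f:\bits^n\to[\eta,1-\eta]$ has mean $\frac12$, $x$ is uniform, and $y$ is a $\rho$-correlated copy of $x$, then
\[
\E f(x)f(y)\le\frac12-\frac{\arccos\rho}{2\pi}+C\Delta(f).
\]
\end{lemma}

\begin{proof}
Let $\varphi$ and $\Phi$ be the standard normal density and distribution function, and let $Z,W$ be standard, jointly normal variables with correlation $\rho$. For $a,b\in(0,1)$ put $s=\Phi^{-1}(a)$, $t=\Phi^{-1}(b)$, and
\[
J(a,b)=\Pr[Z\le s,\ W\le t].
\]
This function is smooth and symmetric, and conditioning on $Z=s$ gives
$J_a=\Phi\big((t-\rho s)/\sqrt{1-\rho^2}\big)$.
Differentiating once more shows that $J_{ab}>0$ and $J_{aa}=-\rho\kappa J_{ab}$, where $\kappa=\varphi(t)/\varphi(s)$. By symmetry, $J_{bb}=-\rho\kappa^{-1}J_{ab}$. Hence, for all real $u,v$,
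\begin{equation}\label{eq:hess}
J_{aa}u^2+2\rho J_{ab}uv+J_{bb}v^2=-\rho\kappa^{-1}J_{ab}\,(\kappa u-v)^2\le0 .
\end{equation}
In particular $J$ is concave in $a$. It tends to $0$ as $a\to0$ and to $b$ as $a\to1$, so $J(a,b)\ge ab$.

Now condition on the first $i-1$ coordinates of $x$ and $y$. This fixes $a=f_{i-1}(x)$, $b=f_{i-1}(y)$, $u=d_i(x)$ and $v=d_i(y)$. By~\eqref{eq:mart},
\[
J(f_i(x),f_i(y))=J(a+ux_i,\ b+vy_i).
\]
Expand the right side about $(a,b)$ and average over $(x_i,y_i)$. The linear terms vanish. Since $\E x_iy_i=\rho$, the quadratic terms give half of~\eqref{eq:hess}. The third derivatives of $J$ are bounded on the compact square $[\eta,1-\eta]^2$, so the remainder is at most $C'(|u|^3+|v|^3)$ with $C'=C'(\rho,\eta)$. Thus
\[
\E J(f_i(x),f_i(y))\le\E J(f_{i-1}(x),f_{i-1}(y))+2C'\E|d_i|^3 .
\]
Summing over $i$ gives $\E f(x)f(y)\le\E J(f(x),f(y))\le J(\frac12,\frac12)+2C'\Delta(f)$. Finally, $J(\frac12,\frac12)=\frac12-\frac{\arccos\rho}{2\pi}$ by Fact~\ref{fact:shep}.
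\end{proof}

\section{A dictatorship test for MAX-3-EQUAL}\label{sec:eq}

Fix $\sigma\in(0,1)$. The test picks a uniform $x\in\bits^n$, queries three independent $\sigma$-correlated copies of $x$, and accepts if the answers agree.

To run a test on $g:\bits^n\to[-1,1]$, we answer each query $y$ independently by a random sign with mean $g(y)$. Given $x$, the three answers are then independent with mean $T_\sigma g(x)$. By~\eqref{eq:quad}, the acceptance probability is
\begin{equation}\label{eq:acc}
A(g)=\frac{1+3\E(T_\sigma g)^2}{4}.
\end{equation}

\begin{theorem}\label{thm:test}
Let $\sigma\in(0,1)$ and $\epsilon>0$. There are $\lambda\in(\frac12,1)$ and $C$ such that, for all $n$ and all $g:\bits^n\to[-1,1]$ with $\E g=0$:
\begin{itemize}
\item if $g(x)=x_i$, then $A(g)=(1+3\sigma^2)/4$;
\item in all cases, $A(g)\le1-\frac{3\arccos(\sigma^2)}{2\pi}+\epsilon+C\Delta(T_\lambda g)$.
\end{itemize}
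\end{theorem}

\begin{proof}
Completeness is immediate from~\eqref{eq:acc}. For soundness, take $\max(\sigma,\frac12)<\lambda<1$ and set
\[
\rho=\sigma^2/\lambda^2,\qquad f=(1+\lambda T_\lambda g)/2 .
\]
Then $f$ has mean $\frac12$, takes values in $[\frac{1-\lambda}2,\frac{1+\lambda}2]$, and satisfies $\Delta(f)\le\Delta(T_\lambda g)$. Moreover
\[
\sum_S\rho^{|S|}\hat f(S)^2=\frac{1+\lambda^2\E(T_\sigma g)^2}{4}.
\]
Lemma~\ref{lem:stab} therefore gives, for some $C=C(\sigma,\lambda)$,
\[
\E(T_\sigma g)^2\le\lambda^{-2}\Big(1-\frac2\pi\arccos\frac{\sigma^2}{\lambda^2}\Big)+C\Delta(T_\lambda g).
\]
For $\lambda$ close enough to $1$, the first term is at most $1-\frac2\pi\arccos(\sigma^2)+\epsilon$. Substitute in~\eqref{eq:acc}.
\end{proof}

\section{A dictatorship test for MAX-$k$-AND}\label{sec:and}

We use the same distribution $\mu_k$ on $\bits^k$ as~\cite{DM}, where it is credited to earlier work including~\cite{BGP}. For odd $k$, output the all-ones string with probability $1/(k+1)$, and otherwise a uniform string with coordinate sum $-1$. The coordinate sum has mean $0$ and second moment $k$, so by symmetry the coordinates are unbiased and uncorrelated. For even $k$, delete one coordinate from $\mu_{k+1}$. In both cases the all-ones string has probability $q_k=1/(2\lceil (k+1)/2\rceil)$.

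Fix $\lambda\in(\frac12,1)$. The test draws $x^1,\dots,x^k\in\bits^n$, with the tuples $(x^1_i,\dots,x^k_i)$ sampled independently from $\mu_k$. It queries an independent $\lambda$-correlated copy of each $x^j$ and accepts if all answers are $1$. Let $B(g)$ be its acceptance probability.

\begin{theorem}\label{thm:testand}
For all $g:\bits^n\to[-1,1]$ with $\E g=0$:
\begin{itemize}
\item if $g(x)=x_i$, then $B(g)\ge q_k\big(\frac{1+\lambda}{2}\big)^k$;
\item in all cases, $B(g)\le2^{-k}+k2^k\Delta(T_\lambda g)$.
\end{itemize}
\end{theorem}

\begin{proof}
The first item is clear. For the second, $B(g)=\E\prod_jf(x^j)$ with $f=(1+T_\lambda g)/2$. Condition on the first $i-1$ coordinates and use~\eqref{eq:mart} to write
\[
\prod_jf_i(x^j)=\prod_j(a_j+u_jx^j_i),\qquad a_j=f_{i-1}(x^j),\quad u_j=d_i(x^j).
\]
On expanding, the terms with one or two factors $u_j$ have mean zero. Since $|a_j|,|u_j|\le1$, each term with three or more is at most $\sum_j|u_j|^3$. So $\E\prod_jf_i(x^j)$ exceeds $\E\prod_jf_{i-1}(x^j)$ by at most $k2^k\E|d_i|^3$. Sum over $i$.
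\end{proof}

\section{From the tests to Unique Games hardness}\label{sec:ug}

\begin{theorem}\label{thm:gap}
Under the UGC, for every $\delta\in(0,1)$ and $\epsilon>0$, it is NP-hard to tell whether a MAX-3-EQUAL instance has value at least $1-\frac{3\delta}4-\epsilon$ or at most $1-\frac{3\arccos(1-\delta)}{2\pi}+\epsilon$.
\end{theorem}

Taking the ratio of the two values and optimizing over $\delta$ gives the hardness half of Theorem~\ref{thm:main}.

A \emph{Unique Games instance} $G$ with $R$ labels is a bipartite graph on $V\cup W$, in which all vertices of $V$ have the same degree, together with a permutation $\pi_{vw}$ of $[R]$ for each edge. A labeling $L:V\cup W\to[R]$ satisfies the edge $vw$ if $L(w)=\pi_{vw}(L(v))$. Let $\val(G)$ be the largest fraction of edges that a labeling satisfies. We use the conjecture in the following standard form~\cite{Khot,KKMO}.

\begin{conjecture}[UGC]
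For every $\beta>0$ there is an $R$ such that, on instances with $R$ labels, it is NP-hard to tell whether $\val(G)\ge1-\beta$ or $\val(G)\le\beta$.
\end{conjecture}

\noindent\textbf{The verifier.} For each $w\in W$ introduce one Boolean variable per antipodal pair $\{y,-y\}\subset\bits^R$, and call its two literals $f_w(y)$ and $f_w(-y)$. An assignment is thus a family of odd functions $f_w:\bits^R\to\bits$. For an edge $vw$ let $f_{vw}(x)=f_w(y)$, where $y_{\pi_{vw}(i)}=x_i$ for all $i$.

Given a test with $r$ queries, the verifier picks a uniform $v\in V$ and independent uniform neighbors $w_1,\dots,w_r$ of $v$. It runs the test, answering the $j$th query from $f_{vw_j}$. If the parameter of the test is rational, listing the random choices with multiplicity produces a CSP instance in polynomial time.

Given $v$ and the queries, the answers are independent, and the answer to a query $y$ has mean
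\[
g_v(y)=\E_{w\sim v}f_{vw}(y).
\]
So the assignment satisfies a fraction $\E_vA(g_v)$ of the constraints for the first test, and $\E_vB(g_v)$ for the second. Each $g_v$ is odd, and hence has mean zero. It remains to control the error term.

\begin{lemma}\label{lem:decode}
For $\lambda\in(\frac12,1)$, let $K=\frac1{1-\lambda}$ and $c=\frac{1-\lambda}{2\lambda}$. For every $G$ and every assignment,
\[
\E_v\Delta(T_\lambda g_v)\le K\big(K\val(G)\big)^c .
\]
\end{lemma}

\begin{proof}
Put $\gamma=\sqrt\lambda$. Since $j\lambda^j\le1+\lambda+\dots+\lambda^{j-1}\le K$, every $f$ with $|f|\le1$ satisfies
\begin{equation}\label{eq:total}
\sum_i\Inf_i(T_\gamma f)=\sum_S|S|\lambda^{|S|}\hat f(S)^2\le K .
\end{equation}
Let $h_v=T_\gamma g_v$. Let $L(v)$ be a coordinate of largest influence on $h_v$, and let $\tau_v$ be that influence.

The function $D_iT_\lambda g_v=\gamma T_\gamma D_ih_v$ is bounded by $1$ in absolute value, and $p=1+\gamma^{-2}=2+2c$ is less than $3$. By Theorem~\ref{thm:bonami} and~\eqref{eq:total},
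\begin{equation}\label{eq:delta}
\Delta(T_\lambda g_v)\le\sum_i\E|T_\gamma D_ih_v|^p\le\sum_i\Inf_i(h_v)^{1+c}\le K\tau_v^{\,c}.
\end{equation}

Now label each $w\in W$ at random, choosing each $j$ with probability at least $\Inf_j(T_\gamma f_w)/K$. This is possible by~\eqref{eq:total}. The edge $vw$ is then satisfied with probability at least
\[
\Inf_{\pi_{vw}(L(v))}(T_\gamma f_w)/K=\Inf_{L(v)}(T_\gamma f_{vw})/K .
\]
Influence is a convex function of its argument, and $h_v=\E_{w\sim v}T_\gamma f_{vw}$. Hence
\[
K\val(G)\ge\E_v\E_{w\sim v}\Inf_{L(v)}(T_\gamma f_{vw})\ge\E_v\tau_v .
\]
Average~\eqref{eq:delta} over $v$ and use the concavity of $\tau\mapsto\tau^c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
By continuity we may assume $1-\delta=\sigma^2$ with $\sigma$ rational. Take $\lambda$ and $C$ from Theorem~\ref{thm:test}, applied with $\epsilon/2$. They do not depend on $R$. Choose $\beta>0$ with $3\beta\le\epsilon$ and $CK(K\beta)^c\le\epsilon/2$, and apply the verifier to the instances given by the UGC.

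\emph{Completeness.} If $L$ satisfies a fraction $1-\beta$ of the edges, set $f_w(y)=y_{L(w)}$. With probability at least $1-3\beta$, all three edges $vw_j$ are satisfied, and then all three functions $f_{vw_j}$ equal $x\mapsto x_{L(v)}$. So the value is at least $(1+3\sigma^2)/4-3\beta\ge1-\frac{3\delta}4-\epsilon$.

\emph{Soundness.} If $\val(G)\le\beta$, then by Theorem~\ref{thm:test} and Lemma~\ref{lem:decode}, every assignment has
\[
\E_vA(g_v)\le1-\frac{3\arccos(1-\delta)}{2\pi}+\frac\epsilon2+CK(K\beta)^c\le1-\frac{3\arccos(1-\delta)}{2\pi}+\epsilon .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:and}]
Use the test of Section~\ref{sec:and} instead. By Theorem~\ref{thm:testand} and Lemma~\ref{lem:decode}, the value is at least $q_k(\frac{1+\lambda}2)^k-k\beta$ in the first case, and at most $2^{-k}+k2^kK(K\beta)^c$ in the second. Take a rational $\lambda$ near $1$ and then a small $\beta$. The ratio approaches $2^{-k}/q_k=\lceil (k+1)/2\rceil/2^{k-1}$.
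\end{proof}

\section{The approximation algorithm for MAX-3-EQUAL}\label{sec:alg}

\begin{theorem}\label{thm:alg}
MAX-3-EQUAL has a randomized polynomial time $\alpha$-approximation.
\end{theorem}

The SDP assigns a unit vector to each variable, and the opposite vector to its negation. It maximizes the average, over the constraints, of
\[
Q=\frac{1+\cos\theta_1+\cos\theta_2+\cos\theta_3}{4},
\]
where $\theta_1,\theta_2,\theta_3\in[0,\pi]$ are the pairwise angles between the vectors of the three literals. By~\eqref{eq:quad} this is a relaxation. We impose no further constraints.

\subsection{Rounding}
Draw a standard Gaussian vector, and give each variable the sign of its inner product with the variable's vector. By~\eqref{eq:quad} and Fact~\ref{fact:shep}, a constraint is satisfied with probability
\[
P=\frac14\Big(1+\sum_{j=1}^3\Big(1-\frac{2\theta_j}\pi\Big)\Big)=1-\frac{\theta_1+\theta_2+\theta_3}{2\pi}.
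\]
So Theorem~\ref{thm:alg} follows by averaging the next inequality over the constraints. (Finite precision is dealt with in Remark~\ref{rem:prec}.) The inequality is that of~\cite[Lemma~7.3.2]{GW}, with a different proof.

\begin{lemma}\label{lem:round}
For any three unit vectors, $P\ge\alpha Q$.
\end{lemma}

\begin{proof}
Substituting $1-\delta=\cos\theta$ in the definition of $\alpha$ gives
\begin{equation}\label{eq:def}
1-\frac{3\theta}{2\pi}\ge\alpha\,\frac{1+3\cos\theta}{4}\qquad(0\le\theta\le\pi/2).
\end{equation}
The choice $\theta=\pi/3$ shows that $\alpha\le4/5$.

Order the angles so that $\theta_1\le\theta_2\le\theta_3$, and let $m=(\theta_2+\theta_3)/2$ and $d=(\theta_3-\theta_2)/2$. Then
\[
\cos\theta_2+\cos\theta_3=2\cos m\cos d .
\]

\emph{Case 1: $m\le\pi/2$.} Here $Q\le(1+\cos\theta_1+2\cos m)/4$, and $\theta_1\le m\le\pi/2$. Averaging~\eqref{eq:def} over the three angles $\theta_1,m,m$ gives $P\ge\alpha Q$.

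\emph{Case 2: $m>\pi/2$.} Put $h=\theta_1/2$. The triangle inequality on the sphere gives $0\le d\le h\le\pi/2$. Since $\cos m<0$,
\[
Q\le\frac{2\cos^2h+2\cos m\cos h}{4}=\cos h\,\cos\frac{m-h}2\,\cos\frac{m+h}2 .
\]
All three factors are nonnegative. As $m+h=\pi(1-P)$ with $0\le P\le1$, the last one equals $\sin(\pi P/2)\le\pi P/2$. For the other two, put $u=\pi/4-h/2\ge0$. Then $\cos h=\sin2u$ and $u\le(m-h)/2\le\pi/2$, so their product is at most
\[
\sin2u\cos u=2\sin u\,(1-\sin^2u)\le\frac4{3\sqrt3}.
\]
Thus $Q\le\frac{2\pi}{3\sqrt3}P\le\frac54P$, and $\alpha Q\le P$.
\end{proof}

\subsection{Numerical matters}

\begin{remark}[The value of $\alpha$]
The proofs do not need the numerical value, but it is easy to check. At $\theta_0=\arccos\frac35=0.92729\ldots$, the ratio $(1-\frac{3\theta}{2\pi})\big/\frac{1+3\cos\theta}4$ equals $0.79607\ldots$. By concavity, its denominator is at most $0.7-0.6(\theta-\theta_0)$ on $[0,\pi/2]$. With this denominator the ratio is a quotient of positive affine functions, hence monotone, and its endpoint values are $0.7959\ldots$ and $0.7964\ldots$. So $0.7959<\alpha<0.7961$.
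\end{remark}

\begin{remark}[Finite precision]\label{rem:prec}
Suppose that an optimal assignment satisfies $M\ge1$ constraints. Solving the SDP and sampling to polynomially many bits satisfies at least $\alpha M-\frac15$ constraints in expectation. The additive loss can be removed as follows. For each satisfiable constraint in turn, identify its three literals, run the algorithm on the other constraints, and keep the best outcome. When the chosen constraint is satisfied by an optimal assignment, the expected count is at least $1+\alpha(M-1)-\frac15\ge\alpha M$.
\end{remark}

Together, Theorems~\ref{thm:gap} and~\ref{thm:alg} prove Theorem~\ref{thm:main}.

\section{Conclusion}
The threshold for MAX-3-EQUAL is governed by the same two-point inequality as the threshold for MAX-CUT, taken at positive correlation. This is special to arity three. For $k\ge4$, equality of $k$ bits has Fourier terms of degree four, and the acceptance probability of the corresponding test involves higher moments of $T_\sigma g$. Our argument therefore does not decide the question, raised in~\cite{DM}, of whether hyperplane rounding is optimal for MAX-$k$-EQUAL.

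\end{document}
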